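# The relaxation time of Fredrickson–Andersen models on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $r$-facilitated Fredrickson–Andersen model, a site may change state only when at least $r$ of its neighbours are infected. On $\mathbb Z^d$, with $r\le d$, the relaxation time is known to be finite at every temperature. We show that on the torus $\mathbb Z_n^d$, where the process is restricted to the percolating configurations, the answer depends on $r$. If $r=2$, then at every temperature the relaxation time is bounded uniformly in $n$, and the same holds for every irreducible component of every box. If $3\le r\le d$, then it is bounded at high temperature, but at least exponential in $n$ at low temperature.

## 1. Introduction

Kinetically constrained models are particle systems in which a site can be updated only if enough of the sites around it are infected. They were introduced by Fredrickson and Andersen [8] as models of the liquid-glass transition. They relax by means of droplets, which grow as in bootstrap percolation, so it is natural to ask whether relaxation is fast whenever the bootstrap process can infect every site.

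In this paper we answer that question for the models of Fredrickson and Andersen with periodic boundary conditions.

**Definition 1.1.** Let $\Lambda$ be a finite graph, let $r\in\mathbb N$ and let $p\in(0,1)$. A *configuration* is a set $A\subset\Lambda$ of *infected* sites; the other sites are *healthy*. A site is *facilitated* if it has at least $r$ infected neighbours. In the *$r$-facilitated model*, each facilitated site is resampled at rate $1$, becoming infected with probability $p$ and healthy otherwise.

Small $p$ corresponds to low temperature. The *closure* $[A]$ is obtained from $A$ by infecting facilitated sites for as long as possible, and $A$ *percolates* if $[A]=\Lambda$. The irreducible components of the model are the families $\Omega_K=\{A:[A]=K\}$, where $K$ is a closed set. The stationary measure $\mu_K$ is the law of a $p$-random set conditioned to lie in $\Omega_K$. The *relaxation time* $T(\Lambda,K)$ is the least $T\ge0$ such that $\operatorname{Var}_{\mu_K}(f)\le T\cdot\mathcal D(f)$ for every $f$, where

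$$\mathcal D(f)=p\sum_{A\in\Omega_K}\mu_K(A)\sum_{x\notin A\text{ facilitated}}\big(f(A\cup\{x\})-f(A)\big)^2 .$$

We are mainly interested in $T_n:=T(\mathbb Z_n^d,\mathbb Z_n^d)$, the relaxation time on the percolating subsets of the torus.

Schonmann [15] proved that if $r\le d$, then $p$-random sets percolate with high probability for every fixed $p>0$. Balister, Bollobás, Morris and Smith [2, 3] extended this to all critical and supercritical update families, and classified these families by a parameter, the resistance, which for the models above equals $r$. Cancrini, Martinelli, Roberto and Toninelli [5] showed that the relaxation time is finite on $\mathbb Z^d$, and uniformly bounded on boxes with infected boundary, for all $r\le d$ and $p>0$.

Much less is known without an infected boundary, since the stationary measure is then no longer a product measure. The case $r=1$ is treated in [4], and Hartarsky [10] proved a uniform bound for every component of every one-dimensional model. We know of no corresponding result for $2\le r\le d$. Our main theorem shows that the case $r=2$ differs from all of the others.

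**Theorem 1.2.** *Let $2\le r\le d$.*

*(a) If $r=2$, then $\sup_nT_n<\infty$ for every $p\in(0,1)$.*

*(b) If $r\ge3$, then there exist $0<p_0<p_1<1$ and $c>0$ such that $\sup_nT_n<\infty$ if $p\ge p_1$, whereas*
$$T_n\ge e^{cn}$$
*if $p\le p_0$ and $n$ is sufficiently large.*

Thus, for $r\ge3$, the relaxation time on the torus has a transition at positive temperature which is absent in infinite volume. In particular, for small $p$ the spectral gaps of the tori do not converge to that of $\mathbb Z^d$.

The upper bounds hold more generally. By a *box* we shall mean a Cartesian product of $d$ paths or cycles, which we call its *sides*.

**Theorem 1.3.** *Let $d\ge2$, and suppose that either $r=2$, or $p\ge p_1:=1-1/(16d^2)$. Then $T(R,K)\le C(d,r,p)$ for every box $R$ and every closed set $K\subset R$.*

These results are narrower in scope than the universality theorem of [2, 3]. They concern only the $r$-neighbour rules, and we do not determine the order of $\log T_n$. Moreover, the slow configurations that we construct are exponentially rare. They therefore do not decide how fast the process relaxes from a product measure, nor the conjecture that mixing with an infected boundary takes linear time (see [6, 11, 12]).

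In Section 2 we outline the proof, and in Section 3 we prove Theorem 1.3. The lower bound occupies Sections 4–7.

## 2. Irreducible components and an outline of the proof

For $U\subset\Lambda$, write $[A]_U$ for the closure of $A\cap U$ in the graph induced on $U$, and say that $U$ is *internally spanned* if $[A]_U=U$. Write $\partial U$ for the set of sites outside $U$ that have a neighbour in $U$.

Changing the state of a facilitated site does not change the closure, and every $A$ is joined to $[A]$ by such changes. This proves the description of the irreducible components given above. We shall use two further facts repeatedly.

**Observation 2.1.** *The measure $\mu_K$ stochastically dominates a $p$-random subset of $K$.*

Indeed, $\Omega_K$ is an increasing family of subsets of $K$, so this is Harris's inequality [9].

**Observation 2.2.** *For every $V\subset\Lambda$, the sites of $[A]\cap V$ can be infected from $A\cap V$ and $[A]\cap\partial V$, using no site outside $V\cup\partial V$.*

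To see this, infect them in the order in which $A$ infects them.

### 2.1. Fast relaxation

We use the bisection method of [5], in the form given by Hartarsky [10], in which each of two overlapping halves of a box is resampled within its own irreducible component. The ideas of comparing the closures of the two halves in the middle of the overlap, and of coupling beyond a separating block, also come from [10].

In one dimension these closures agree after a bounded number of resamplings, but in higher dimensions the number required is unbounded. We shall avoid counting resamplings altogether, and bound the correlation between the two halves directly.

### 2.2. Slow relaxation

In the North-East model, a site of $\mathbb Z^2$ may be updated only if its upper and right neighbours are both infected. At low temperature, infection takes exponentially long to cross a square [5], because oriented paths of healthy sites protect the far corner.

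We build a copy of this mechanism inside the $3$-facilitated model. We then arrange that the whole torus is infected once a signal reaches the far corner, but that nothing escapes before then.

Circuits have been built in threshold automata before, notably by Moore [13] and by Moore and Nilsson [14], and we borrow their language of wires and gates. Our process is reversible, however, and this imposes an extra requirement. If a signal allowed the infected sites that support a wire to heal, then at low temperature it would be favourable for the signal to spread. We need circuits in which every disturbance increases the number of infected sites.

## 3. Fast relaxation

In this section we prove Theorem 1.3. We begin with two standard facts about the $2$-neighbour process (cf. [1]).

**Lemma 3.1.** *Let $r=2$.*

*(a) In a box, every connected component of $[A]$ is an internally spanned box.*

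*(b) There exists $c_0=c_0(d,p)\in(0,1/2]$ such that the following holds. Let $\ell\in\mathbb N$, let $Q$ be a $(d-1)$-dimensional box whose longest side has $b\le\ell^4$ vertices, and let $J$ be a path with $\min\{b,\ell\}$ vertices. Then the* slab *$J\times Q$ is internally spanned by a $p$-random set with probability at least $c_0$.*

*Proof.* Sites are infected by their neighbours, so each component is internally spanned. A closed set containing three corners of a square contains the fourth. Consecutive steps in different coordinate directions along a path in a component may therefore be exchanged, and so the component is the product of its projections. This proves (a).

For (b), start from an infected corner and, for $t=1,\dots,b-1$, lengthen each incomplete side from $t$ to $t+1$. Each new face is filled if it contains an infected site. The faces are disjoint, and each has at least $\min\{t,\ell\}$ sites. The probability of success is therefore at least
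$$p\prod_{t<b}\big(1-(1-p)^{\min\{t,\ell\}}\big)^d,$$
which is bounded away from zero because $b\le\ell^4$. ∎

### 3.1. Splitting a box

Let $R=I\times Q$ be a large box, where $I$ is a longest side, and set $\ell=\lceil|I|^{1/4}\rceil$. A *splitting* of $R$ is a pair $R_i=I_i\times Q$, for $i\in\{1,2\}$, where $I_1$ and $I_2$ are paths with at most $3|I|/4$ vertices that cover $I$. We require $I_1\cap I_2$ to be a path with $2\ell^2+2$ vertices if $I$ is a path, and two such paths if $I$ is a cycle.

Let $M$ be the set of sites lying over the two middle vertices of these paths. Then $M$ separates the rest of $R$ into sets $L_1\supset R\setminus R_2$ and $L_2\supset R\setminus R_1$. Every site lies, together with all of its neighbours, in $L_1\cup M$ or in $L_2\cup M$. We call the components of $L_1\cap R_2$ *collars*; each has length $\ell^2$.

Fix a closed set $K$, and set $\mu=\mu_K$ and $C_i=[A]_{R_i}$. Let $\mathcal F_i$ be the $\sigma$-algebra generated by $C_i$ and $A\setminus R_i$. Since $[A]=[(A\setminus R_i)\cup C_i]$, the law of $A\cap R_i$ given $\mathcal F_i$ is the stationary measure of the component $\Omega_{C_i}$ of the model on $R_i$.

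**Lemma 3.2.** *Suppose that either (i) $r=2$ and $K=R$, or (ii) $p\ge p_1$. If $R$ is sufficiently large, then every splitting satisfies*
$$\operatorname{Var}_\mu(f)\le\Big(1+\frac1\ell\Big)\sum_{i=1}^2\mu\big(\operatorname{Var}(f\mid\mathcal F_i)\big)$$
*for every $f$.*

*Proof.* Set $\varepsilon=2|R|(1-c_0^2)^\ell$, where in case (ii) we take $c_0=1/2$. Since $|R|\le\ell^{4d}$, this is smaller than any power of $1/\ell$. Define
$$G_1=\{C_1\cap M\subset C_2\},\qquad G_2=\{C_2\cap M\subset C_1\},\qquad H=\{C_1\cap M=K\cap M\},$$
and note that $H\in\mathcal F_1$.

On $G_1\cap G_2$ the sets $C_1$ and $C_2$ agree on $M$. The set that equals $C_i$ on $L_i\cup M$ for both $i$ is then closed and contains $A$, so it contains $K$. Hence
$$G_1\cap G_2\subset H.\tag{1}$$
By Observation 2.2, on $H$ we also have $C_1\cap L_1=K\cap L_1$.

**Claim 3.3.** *$\mu(G_i^c\mid\mathcal F_i)\le\varepsilon$ for $i\in\{1,2\}$.*

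*Proof of Claim 3.3.* By symmetry we may take $i=1$. In case (i), let $B$ be a component of $C_1$, which is an internally spanned box. If $B\subset R_2$, then $B\subset C_2$. Otherwise, whenever $B$ meets a component $M'$ of $M$, it crosses the collar next to $M'$, and there it contains $\ell$ disjoint slabs with its full cross-section. If one of these is internally spanned, then $B\cap M'\subset C_2$ by Observation 2.2, since the slab and the part of $B$ on the same side of it as $M'$ lie in $R_2$. By Observation 2.1 and Lemma 3.1, this fails for some $B$ and $M'$ with probability at most $2|R|(1-c_0)^\ell$.

In case (ii), each site lies in at most $(2d)^{2\ell}$ connected sets of size $\ell$. So, by Observation 2.1, with probability at least $1-|R|2^{-\ell}$ every component of $C_1\setminus A$ has fewer than $\ell$ sites. Each such component is infected by its neighbours in $A$, and if it meets $M$ then it lies in $R_2$ together with these neighbours. Thus $G_1$ holds. ∎

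For an atom $\alpha$ of $\mathcal F_1$, let $\pi_\alpha$ be the restriction of $\mu(\cdot\mid\alpha)$ to $\mathcal F_2$.

**Claim 3.4.** *If $\alpha,\alpha'\subset H$, then $\|\pi_\alpha-\pi_{\alpha'}\|_{TV}\le\varepsilon$.*

*Proof of Claim 3.4.* Sample $A$ from $\mu(\cdot\mid\alpha)$ and $A'$ from $\mu(\cdot\mid\alpha')$ independently. With probability at least $1-\varepsilon$ we shall find a set $U$, with $R\setminus R_2\subset U\subset L_1$, such that
$$K\cap\partial U\subset[A]_{R_1\setminus U}\cap[A']_{R_1\setminus U},\tag{2}$$
and such that the event $\{U=u\}$ depends only on the two samples outside $u$.

In case (i), fix $\ell$ disjoint slabs with cross-section $Q$ in each collar. With probability at least $1-2(1-c_0^2)^\ell$, each collar has one that is internally spanned by both samples. Take the nearest such slab to $M$ in each collar, and let $U$ be the part of $L_1$ that these slabs cut off from $M$.

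In case (ii), let $Y$ be the union of the components of $(K\cap L_1)\setminus(A\cap A')$ that are adjacent to $M$. Obtain $U$ from $L_1$ by removing $Y$ and all neighbours of $M\cup Y$. Then $K\cap\partial U\subset A\cap A'$. With probability at least $1-|R|2^{-\ell}$ these components all have fewer than $\ell$ sites, and then $U\supset R\setminus R_2$.

Now condition on $U$, and on both samples outside $U$. By (2) and Observation 2.2, the sets $A\cap U$ and $A'\cap U$ have the same law: each is a $p$-random subset of $K\cap U$, conditioned to infect $K\cap U$ with the help of $K\cap\partial U$. We may therefore couple them to be equal.

The two samples then agree outside $R_2$. By (2) and Observation 2.2 again, both have $C_2=[(A\cap U)\cup(K\setminus U)]_{R_2}$. They therefore lie in the same atom of $\mathcal F_2$. ∎

For $i\in\{1,2\}$, let $g_i$ be $\mathcal F_i$-measurable, with $\mu(g_i)=0$ and $\mu(g_i^2)=1$. By Cauchy–Schwarz and Claim 3.3,
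$$\mu\big(|g_1g_2|\mathbf 1_{G_i^c}\big)\le\mu\big(g_i^2\mathbf 1_{G_i^c}\big)^{1/2}\le\sqrt\varepsilon .$$
By (1), it follows that $\mu(|g_1g_2|\mathbf 1_{H^c})\le2\sqrt\varepsilon$.

We also have $\mu(H^c)\le2\varepsilon$. So, by Claim 3.4, if $\alpha\subset H$ then $\pi_\alpha$ is within total variation distance $3\varepsilon$ of the restriction of $\mu$ to $\mathcal F_2$. By Cauchy–Schwarz,
$$\pi_\alpha(g_2)^2\le6\varepsilon\big(\pi_\alpha(g_2^2)+1\big),$$
and averaging over $\alpha$ gives $|\mu(g_1g_2\mathbf 1_H)|\le\sqrt{12\varepsilon}$. Thus $|\mu(g_1g_2)|\le6\sqrt\varepsilon$.

This bounds the cosine of the angle between the mean-zero parts of $L^2(\mathcal F_1)$ and $L^2(\mathcal F_2)$. Hence
$$\sum_{i=1}^2\operatorname{Var}\big(\mu(f\mid\mathcal F_i)\big)\le(1+6\sqrt\varepsilon)\operatorname{Var}(f).$$
Equivalently, $\sum_i\mu(\operatorname{Var}(f\mid\mathcal F_i))\ge(1-6\sqrt\varepsilon)\operatorname{Var}(f)$, and the lemma follows. ∎

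### 3.2. The proof of Theorem 1.3

Let $\tau(v)$ be the maximum of $T(R,K)$ over all boxes $R$ with at most $v$ sites and all closed sets $K$. This is finite for each $v$.

Let $(R,K)$ be as in Lemma 3.2, with $3v/4<|R|\le v$. A site that is facilitated in $R_i$ is also facilitated in $R$. Therefore $\mu(\operatorname{Var}(f\mid\mathcal F_i))$ is at most $\tau(3v/4)$ times the contribution to $\mathcal D(f)$ of the sites of $R_i$. Since $\ell^3=o(|I|)$, there are $\ell$ splittings with pairwise disjoint overlaps $R_1\cap R_2$. Averaging Lemma 3.2 over these, we obtain
$$T(R,K)\le(1+1/\ell)^2\,\tau(3v/4).$$

If $r=2$ and $K\ne R$, then by Lemma 3.1 the process is a product of independent processes, one on the percolating subsets of each component of $K$. Its relaxation time is the largest of theirs. In either case, then,
$$\tau(v)\le\big(1+O(v^{-1/4d})\big)\,\tau(3v/4)$$
for all large $v$. Iterating this inequality shows that $\tau$ is bounded. ∎

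## 4. Wires, gates and forks

In this section and the next we take $r=d=3$. Our aim here is to build the parts of a circuit, and to prove the two properties of them that we need.

A *pattern* in $\mathbb Z^3$ consists of a set of *wire sites*, lying in the plane $x_3=0$, and a disjoint set of *pegs*. Some wire sites are designated as *gates* or *sources*, and some pegs as *hinges*.

**Definition 4.1.** A pattern is *sound* if the following hold.

- (S1) Each gate is adjacent to exactly one peg, each source to exactly three, and every other wire site to exactly two.
- (S2) Every site that is neither a wire site nor a hinge has at most two neighbours in the pattern.

If only sites of a sound pattern are infected, then by (S2) only its wire sites and hinges can ever change state. We call these sites *free*. We regard the other pegs as permanently infected, and identify a configuration with its set $E$ of infected free sites. When the hinges are infected, (S1) says that an ordinary wire site is facilitated by one infected wire neighbour, a gate needs two, and a source needs none.

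### 4.1. The pieces

The *staircase* has wire sites $\{x_1-x_2\in\{0,1\}\}$ and pegs $\{x_1-x_2\in\{-1,2\}\}$, all in the plane $x_3=0$. We shall also use the four pieces in Figure 1, and the images of all five under symmetries of $\mathbb Z^2$.

```
       jog                      bend

  . . . # o o #          . . # # . . # # . .
  . # u o d # .          . # o o b b o o # .
  # o o # . . .          # o o # . . # o o #


         gate                         fork

  # o o # . . # o o #      # . . . . . # o o # . . .
  . # o d b u G o # .      o # . . . . . # u . . . .
  . . # . . # o # . .      o o # . . . . . b . . . .
  . . . . . . b . . .      # o o # . . . . d # . . .
  . . . . . . b . . .      . # o o # . . # o u . . .
  . . . . . # o # . .      . . # o u b d o * o # . .
  . . . . . # o o # .      . . . # . . # u u F o # .
                           . . . . . . . . . # o o #
```

*Figure 1.* The plane $x_3=0$. Letters are wire sites, `#` is a peg, `*` is a hinge and `G` is a gate. There is a further peg directly above each `u` and `b`, and directly below each `d`, `b` and `F`. The arms continue as staircases: to the south-west and north-east for the jog; to the south-west and south-east for the bend; to the north-west, north-east and south-east for the gate; and twice to the north-west and once to the south-east for the fork.

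All five pieces are sound. Condition (S1) can be read off directly. For (S2), one checks that each `.` and `#` has at most two neighbours other than `.`, and that no symbol other than `.` has two neighbours with pegs above them, or two with pegs below them.

A staircase may be cut off at any wire site, by deleting the later wire sites and the pegs adjacent to no remaining wire site. The resulting *dead end* is sound. Adding a peg above its last site turns that site into a source, and the pattern remains sound.

Soundness is a local condition, so it is preserved when pieces are joined along long staircases and otherwise kept well apart. Attaching a bend turns a staircase through a right angle, in either sense. Attaching a jog, or its mirror image, shifts it sideways by one unit, in either direction. Two parallel staircases differ only by a sideways shift. Given enough room, we can therefore join any two arms by a *wire* following any prescribed route.

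### 4.2. Two properties of forks

We call the site `F` the *centre* of the fork, its south-east arm the *stem*, and its other two arms the *outputs*. Our first lemma says that nothing is gained by healing a hinge.

**Lemma 4.2.** *If a hinge lies in $[E]\setminus E$, then $E$ contains at least two wire sites of the corresponding fork.*

*Proof.* The unit squares to the north-east and to the south-west of the hinge each consist of the hinge and three wire sites, and they share only the hinge. Each site of either square has exactly two neighbours in the pattern outside that square. A square disjoint from $E$ would therefore never be infected. ∎

A *diode* is a fork whose two outputs are joined by wires to two arms of a gate. It consists of the centre, the hinge, these two wires and the site `G`. It does not include the stem, or the third arm of the gate. We say that a diode $\Delta$ is *lit* if $E\cap\Delta$ infects the centre without using any free site outside $\Delta$.

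The second lemma says that, whatever its state, a diode transmits no infection backwards.

**Lemma 4.3.** *Let $s$ be the stem site adjacent to the centre of a diode that is not lit. In any sequence of infections starting from $E$, the centre remains healthy for as long as $s$ does.*

*Proof.* Let $X$ be the set of sites of $\Delta$ that $E\cap\Delta$ does not infect within $\Delta$. Then $X$ contains the centre, and hence both of its wire neighbours in $\Delta$.

If the hinge lies in $X$, then it forms a unit square with these three sites. While $s$ is healthy, each site of the square has at most two infected neighbours outside it, so the square remains healthy.

If the hinge does not lie in $X$, then every wire site of $\Delta$ does, since otherwise infection would run along the wire to the centre. While $s$ is healthy, the only one of these sites that can have an infected wire neighbour outside $\Delta$ is the gate, and it needs two. ∎

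## 5. A slow circuit

We now assemble the circuit. A *cell* consists of two diodes, a wire from the gate of each to a *central gate*, a wire from the central gate to the stem of one more fork, and two output wires from this fork. The *core* of the cell consists of the central gate and all of the wire sites that come after it.

Given $m\in\mathbb N$, take one cell for each $v=(a,b)\in\mathbb Z^2$ with $a,b\ge0$ and $a+b\le m$. We call $a+b$ the *level* of $v$, and $(0,0)$ the *root*. The *parents* of $v$ are $v+(1,0)$ and $v+(0,1)$, when these are cells, and $v$ is their *child*. The cells are connected as follows.

- Below level $m$, the stems of the two diodes of $v$ are output wires of its two parents, and belong to those parents.
- At level $m$, the two stems begin at sources, and belong to $v$.
- One output of the root stops at a site $z$. Its staircase will be continued in Section 6. All other unused outputs are dead ends.

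Thus a parent and its child are joined by exactly one edge between free sites, and no other pairs of cells are joined.

The underlying graph is part of a periodic plane graph. Enlarging a periodic drawing of it by a constant factor, and joining the pieces as in Section 4.1, we obtain a sound pattern of diameter $O(m)$. Each cell has at most $\kappa$ free sites, where $\kappa$ is an absolute constant. We may assume that the staircase through $z$ points south-west, and that its continuation stays well away from the rest of the circuit.

Let $N$ be the set of free sites, and let $\mathcal E$ be the family of sets $E\subset N$ that infect all of $N$. The set of hinges belongs to $\mathcal E$. Let $\nu$ be the law of a $p$-random subset of $N$ conditioned to lie in $\mathcal E$. Finally, write $\langle E\rangle$ for the closure of $E$ in $N$ when healthy sources are *not* allowed to become infected.

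The aim of this section is to prove the following bounds.

**Proposition 5.1.** *There exists $p_0>0$ such that if $p\le p_0$ and $m\in\mathbb N$, then*
$$\nu\big(z\in\langle E\rangle\big)\le\tfrac12\qquad\text{and}\qquad\nu\big(z\in\langle E\rangle\setminus\langle E\setminus\{s\}\rangle\text{ for some source }s\big)\le e^{-m}.$$

### 5.1. Defects are rare

A cell is *defective* if it contains an infected wire site or a healthy hinge. A *cluster* is a connected component, in $\mathbb Z^2$, of the set of defective cells. To *reset* a cell is to heal its wire sites and infect its hinges.

**Lemma 5.2.** *Let $E\in\mathcal E$, let $Z$ be a union of clusters, and let $E'$ be obtained by resetting the cells of $Z$. Then $E'\in\mathcal E$ and $|E'|\le|E|-|Z|$.*

*Proof.* The inequality follows from Lemma 4.2. We shall show that $E'$ infects each cell $v$, by downward induction on its level. This is clear if $v$ is not defective in $E'$, since the stems of its diodes are eventually infected.

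Otherwise, $E$ and $E'$ agree on $v$ and on its children. Infect the sites of $v$ in the order in which $E$ infects them. The only free sites outside $v$ that can be needed are sites of its parents, which lie in $[E']$ by induction, and centres of diodes in its children. Such a centre is needed only if it is infected before the adjacent stem site. In that case the diode is lit, by Lemma 4.3, and so its centre lies in $[E']$. ∎

Set $\delta=2^\kappa p/(1-p)$, and assume from now on that $\delta\le1/32$.

**Lemma 5.3.** *For every set $Y$ of cells, $\nu(\text{every cell of }Y\text{ is defective})\le2(16\delta)^{|Y|}$.*

*Proof.* Resetting a given set $Z$ of cells is at most $2^{\kappa|Z|}$-to-one. So, by Lemma 5.2, the probability that $Z$ is a union of clusters is at most $\delta^{|Z|}$.

Apply this to the union $Z$ of the clusters that meet $Y$. If $Y\subset Z$ and $|Z|=t$, then $Z$ can be found by exploring from $Y$ and examining at most $4t$ further cells. There are therefore at most $16^t$ possibilities for $Z$, and the lemma follows by summing over $t\ge|Y|$. ∎

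### 5.2. Protected cells

A cell is *good* if neither it nor any of its children is defective. It is *protected* if it is the first cell of a sequence of good cells, each followed by one of its parents, that ends at level $m$.

**Lemma 5.4.** *The core of a protected cell is disjoint from $\langle E\rangle$.*

*Proof.* Take such a sequence. Let $X$ be the set of wire sites in the cores of its cells, in the diodes and wires that link each core to the next, and in those that link the last core to one of its sources. Then $X\cap E=\emptyset$.

Each gate in $X$ has at most one wire neighbour outside $X$, and the source is not allowed to become infected. For every other site of $X$, a wire neighbour outside $X$ must be the centre of a diode in a child of a good cell. That diode is not lit, so by Lemma 4.3 its centre cannot be infected first. Hence no site of $X$ is ever infected. ∎

*Proof of Proposition 5.1.* We use the standard contour argument for oriented percolation (see [7]). Suppose that the root is unprotected, and let $\mathcal K\subset\mathbb Z^2$ be its connected component in the set of unprotected cells. Regard the cells as unit squares, and let $\Gamma$ be the outer boundary of $\mathcal K$. This is a closed walk through the lower left corner of the root, so there are at most $4^k$ possibilities for $\Gamma$ of length $k$.

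Exactly half of the edges of $\Gamma$ are upper or right sides of cells of $\mathcal K$. No such cell is good, since it is unprotected, and yet it either lies at level $m$ or has a protected parent. There are between $k/4$ and $k/2$ of these cells. Together with their children, they form a set of at most $3k/2$ cells, determined by $\Gamma$, of which at least $k/12$ are defective. By Lemma 5.3,
$$\nu\big(|\Gamma|=k\big)\le4^k\cdot2^{3k/2}\cdot2(16\delta)^{k/12}\le e^{-k}\tag{3}$$
for every $k\ge4$, provided $p$ is sufficiently small.

If $z\in\langle E\rangle$, then the root is unprotected by Lemma 5.4. Summing (3) over $k\ge4$ gives the first bound.

Now suppose that $z\in\langle E\rangle\setminus\langle E\setminus\{s\}\rangle$. This difference of closures is connected and contains $s$, as we see by infecting $\langle E\setminus\{s\}\rangle$ before adding $s$. It therefore contains a self-avoiding path from $z$ to $s$. Such a path meets the core of every cell that it visits, so all of these cells are unprotected. Thus $\mathcal K$ reaches level $m$, and $|\Gamma|\ge2m$. The second bound now follows from (3). ∎

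## 6. Placing the circuit in the torus

We return to general $3\le r\le d$. The following lemma provides a background that leaves the circuit undisturbed while $z$ is healthy, but percolates once $z$ is infected.

**Lemma 6.1.** *For all sufficiently large $n$, there exist $m=\Omega(n)$, a copy of $N$ in $\mathbb Z_n^d$, and a set $W$ disjoint from $N$, such that the following hold.*

*(a) The neighbours in $W$ of each site of $N$ are its pegs other than hinges, and exactly $r-3$ further sites.*

*(b) Each site of $W$ adjacent to $N$ has fewer than $r$ neighbours in $W\cup N$.*

*(c) Each site outside $W\cup N$ has fewer than $r$ neighbours in $(W\cup N)\setminus\{z\}$.*

*(d) $W\cup N$ percolates.*

*Proof.* Let $h$ be an odd integer within distance $1$ of $n/2$. The set $W$ will consist of walls, seeds and pegs. Everything below that involves an index $4\le i\le r$ may be ignored when $r=3$.

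**Walls.** These are the hyperplanes $\{x_1=0\}$ and $\{x_2=0\}$, and the sets
$$\{1\le x_1\le h,\ x_i=0\}\qquad\text{and}\qquad\{h<x_1<n,\ x_i=h\}\qquad(4\le i\le r).$$

A *fibre* is the set of sites with given values of $x_1,x_2,x_4,\dots,x_r$. It is connected, and is either contained in the walls or disjoint from them. A fibre outside the walls is adjacent to at most $r-1$ wall fibres, and we call it a *corner* if equality holds. This happens exactly when $x_1,x_2\in\{1,n-1\}$ and each $x_i$ is next to its wall. Indeed, a fibre with $x_1\in\{h,h+1\}$ can gain a wall neighbour in direction $1$ only by losing one in some direction $i$.

**Seeds.** Place one seed in each fibre outside the walls, except for the corners and the fibres adjacent to them. Choosing the third coordinates of the seeds greedily from $[10,n/2]$, we can ensure that any two are at distance at least $3$. Every site outside the walls then has at most $r-1$ neighbours among the walls and seeds.

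**Pegs.** Identify $\Phi=\{x_4=\dots=x_d=1\}$ with $\mathbb Z_n^3$. Place the circuit in $\Phi$, with $x_1,x_2\in[2n/3,3n/4]$, so that $z$ lies on the staircase $\{x_1-x_2\in\{0,1\},\,x_3=0\}$. This is possible with $m=\Omega(n)$.

Continue this staircase from $z$ to a dead end at $(2,2,0)$, and call the new wire sites the *tail*. They belong to neither $W$ nor $N$. Replace the peg $(1,2,0)$ by a peg at $(2,2,1)$, and add a peg at $(4,1,0)$. Put all pegs other than hinges into $W$.

Finally, for each site $x$ of $N$ or of the tail with $x_1>h$, and each $4\le i\le r$, put the *extra peg* $x+(-1)^{x_1}e_i$ into $W$. Then (a) holds. Moreover, each site of the tail has exactly $r-1$ neighbours in $W$, since for $x_1\le h$ the walls take the place of the extra pegs.

**Proof of (b) and (c).** We need only consider sites $x$, outside the walls, the tail and $N$, that are adjacent to a peg, to an extra peg or to $N$. No such site is adjacent to a seed.

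Suppose first that $x_1>h$. If $x\in\Phi$, then it has at most two neighbours in $W\cup N$, by (S2). If $x\notin\Phi$ and $r=3$, then it has at most one. If $x\notin\Phi$ and $r\ge4$, then we claim that it has at most three.

Note that its only possible wall neighbour is $x-e_1$, and that this requires $x_1=h+1$ and some $x_i=0$. If $x$ is at distance $2$ from $\Phi$, then it has at most two other neighbours in $W\cup N$. If it is at distance $1$, then it has one neighbour in $\Phi$. By the alternating signs, and because $h$ is odd, its other neighbours in $W$ either all lie in the directions $\pm e_1$, or all lie in the directions $\pm e_2,\pm e_3$. In both cases there are at most two of them, since extra pegs have $x_3=0$.

Now suppose that $x_1\le h$ and $x\notin W$. If $x\in\Phi$, then it has $r-3$ neighbours in the walls $x_i=0$, and we claim that it has at most two others in $W$. This is (S2) unless $x_1=1$ or $x_2=1$. The sites of that kind adjacent to a peg are
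$$(2,1,0),\ (5,1,0),\ (1,3,0),\ (2,1,1),\ (1,2,1),\ (3,1,\pm1),\ (4,1,\pm1),$$
and each is adjacent to exactly one peg and one of the walls $x_1=0$ and $x_2=0$.

If $x\notin\Phi$ is adjacent to an extra peg, then $x_1=h$ and some $x_i=2$, so it has at most $(r-4)+2$ neighbours in $W$. Any other $x\notin\Phi$ is adjacent to just one peg and does not lie in a corner, so it has at most $1+(r-2)$ neighbours in $W$.

**Proof of (d).** Starting from $W\cup N$, infection runs along the tail to $(2,2,0)$, and from there to $(2,1,0)$ and $(1,1,0)$. The last of these sites lies in the corner $F_1=(1,\dots,1)$.

Call $F-e_j$ the *predecessors* of a fibre $F$, and $F+e_j$ its *successors*, where $j\in\{1,2,4,\dots,r\}$. If all $r-1$ predecessors of $F$ are fully infected, then $F$ becomes fully infected as soon as it or one of its successors contains an infected site.

Every fibre $F$ outside the walls has such a site available. We have just seen this for $F_1$, and every other corner has a successor in a wall. A fibre adjacent to a corner has a successor other than that corner, which lies in a wall or contains a seed. All remaining fibres contain seeds.

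We can therefore fill the fibres with $1\le x_1\le h$ in increasing order of their coordinates. We then do the same for $h<x_1<n$, with each $x_i$ running cyclically from $h+1$ to $h-1$. This infects the whole torus. ∎

## 7. The proof of Theorem 1.2

Part (a), and the upper bound in part (b), are special cases of Theorem 1.3. So let $3\le r\le d$ and $p\le p_0$, let $m$, $N$ and $W$ be given by Lemma 6.1, and let $\mu$ be the stationary measure on the percolating subsets of $\mathbb Z_n^d$. Define
$$S'=\big\{B\cup E:\ B\subset W,\ [B]_W=W,\ E\in\mathcal E\big\}\qquad\text{and}\qquad S=\big\{B\cup E\in S':\ z\notin\langle E\rangle\big\}.$$

By Lemma 6.1(b), each such $B$ contains every site of $W$ that is adjacent to $N$. By Lemma 6.1(a), a site of $N$ is therefore facilitated exactly when it is facilitated in the sense of Sections 4 and 5. The closure of each member of $S'$ thus contains $W\cup N$, and so each member percolates, by Lemma 6.1(d).

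Conditional on $S'$, the set $E$ has law $\nu$, and hence $\mu(S)\ge\mu(S')/2$ by Proposition 5.1. On the other hand, the $\Omega(n)$ sites of the tail are healthy in every member of $S'$. By Observation 2.1, it follows that $\mu(S)\le1/2$ if $n$ is sufficiently large.

Now let $A=B\cup E\in S$, and let $x$ be a facilitated site. Since $z\notin A$, Lemma 6.1(c) shows that $x\in W\cup N$. There are three possibilities.

- If $x\in W$, then it is not adjacent to $N$, by Lemma 6.1(b). Changing its state therefore preserves $[B]_W$.
- If $x\in N$ is not a source, then changing its state preserves both $\langle E\rangle$ and membership of $\mathcal E$.
- If $x$ is a source, then changing its state preserves membership of $\mathcal E$, and healing it can only shrink $\langle E\rangle$.

The only way to leave $S$ is thus to infect a source $s$ such that $z\in\langle E\cup\{s\}\rangle$. The configuration that results lies in $S'$ and satisfies the second event of Proposition 5.1. There are $2(m+1)$ sources, and $p\,\mu(A)\le\mu(A\cup\{s\})$, so
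$$\mathcal D(\mathbf 1_S)\le2(m+1)e^{-m}\mu(S')\le4(m+1)e^{-m}\mu(S).$$

Since $\operatorname{Var}_\mu(\mathbf 1_S)\ge\mu(S)/2$ and $m=\Omega(n)$, we conclude that
$$T_n\ge\frac{e^m}{8(m+1)}\ge e^{cn}$$
for some $c>0$ and all sufficiently large $n$, as required. ∎
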